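\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\CC}{\mathbb C_\infty}
\newcommand{\Kb}{\overline K}
\newcommand{\TT}{\mathbb T}
\newcommand{\calM}{\mathcal M}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\wE}{\widetilde E}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

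\title[A short proof of log-algebraic identities]{A short proof of the
Green--Ngo Dac log-algebraic identities for Anderson $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green and Ngo Dac attached Stark logarithmic and split-logarithmic
identities to extensions of dual $t$-motives. We give a short,
self-contained proof of their theorem. It uses the functional equation of
the logarithm and needs no formula for its coefficients. As a consequence we
remove the convergence hypotheses from the existence statements, and we
recover Anderson's exponential identity for these extensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background} ${}$\par

The number $\log 2$ is the value at $z=1$ of a power series whose
exponential is a polynomial:
\[ \exp\Big(z-\frac{z^2}{2}+\frac{z^3}{3}-\cdots\Big)=1+z. \]
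Many special values over the ring $A=\Fq[\theta]$ have a description of this
kind. Carlitz \cite{Car35} recognized his zeta value at $1$ as a logarithm
for the Carlitz module, and Anderson and Thakur \cite{AT90} treated all
positive integers by means of its tensor powers. Anderson's log-algebraicity
theorem \cite{And96} and Taelman's units \cite{Tae10} later led Angl\`es,
Ngo Dac and Tavares Ribeiro \cite{ATR17,ANDTR17} to the theory of Stark
units, in which the variable $z$ deforms the module itself.

In \cite{GND} Green and Ngo Dac found a general source of such identities.
Their main theorem produces a Stark unit from the period matrix of an
extension of dual $t$-motives, and they used it to express multiple zeta
values through logarithms. Their proof starts from a formula of Angl\`es,
Ngo Dac and Tavares Ribeiro \cite{ANDTR20} for the coefficients of the
logarithm of a $t$-module. The purpose of this paper is to show that these
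coefficients never have to be computed.

\subsection{Statement of the main result} ${}$\par

Let $\calM'$ be a dual $t$-motive of rank $r$ with matrix $\Phi'$, and let
$E'$ be its $t$-module. Consider an extension $\calM$ of the trivial motive
by $\calM'$, with matrix $\Phi$ and rigid analytic trivialization $\Psi$:
\begin{equation}\label{eq:blocks}
\Phi=\begin{pmatrix}\Phi'&0\\ \bff&1\end{pmatrix},\qquad
\Psi=\begin{pmatrix}\Psi'&0\\ \Psi_{r+1}&1\end{pmatrix},\qquad
\Upsilon=\Psi^{-1}=\begin{pmatrix}\Upsilon'&0\\ \Upsilon_{r+1}&1\end{pmatrix}.
\end{equation}
Here $\Upsilon$ and $F\Psi$ have entries in the Tate algebra $\TT$, for some
nonzero $F\in\Fq[t]$. The extension determines a point $\bv_\calM$ of $E'$.
All terms, including the map $\delta_0$, are defined in \S\ref{sec:review}
and \S\ref{sec:ext}.

\begin{theorem}[Green--Ngo Dac; see Theorem \ref{thm:main}]
If $F\Psi_{r+1}^{(k)}\to0$ as $k\to\infty$, then
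$\delta_0(\bff-\Upsilon_{r+1})$ is a Stark unit for $E'$, and
\[ \Log^{\mathrm{St}}_{E'}(\bv_\calM)=\delta_0(\bff-\Upsilon_{r+1}). \]
Moreover, each decomposition of $\bff$ in terms of points where $\Log_{E'}$
converges yields a split-logarithmic identity
\[ \Log^{!}_{E'}(\bv_\calM)=\delta_0(\bff-\Upsilon_{r+1}). \]
\end{theorem}

The proof goes as follows.
\begin{enumerate}
\item We regard the coefficient of $z^n$ in the deformed logarithm as a map
$\lambda_n$ on $\calM'$. These maps satisfy $\lambda_0=\delta_0$ and
$\lambda_{n+1}\circ\sigma=\lambda_n$, and the functional equation makes them
semilinear over polynomials in $t$.
\item By semilinearity they extend to vectors of analytic functions, such as
$\by=\Upsilon_{r+1}$.
\item We apply them to the equation $\bff=\by-\sigma\by$ and get
\[ \sum_{n=0}^N\lambda_n(\bff)=\delta_0(\bff-\by)+\lambda_N(\by). \]
By hypothesis $F\by$ is a combination of $\sigma$-fixed vectors with small
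coefficients, so the last term tends to $0$.
\end{enumerate}
The deformed series, the use of a telescoping sum, and the passage from the
Stark identity to the split one are due to Green and Ngo Dac. Our
contribution is to apply the logarithm directly to the difference equation,
by means of (1) and (2). A closer comparison is made in
\S\ref{sec:relations}.

\subsection{An application of the main result} ${}$\par

The smallness hypothesis can always be achieved by a change of basis of
$\calM$. We deduce in Corollary \ref{cor:all} that both identities, read as
existence statements, hold with no convergence hypothesis. In particular we
obtain the equality $\Exp_{E'}(\delta_0(\bff-\Upsilon_{r+1}))=\bv_\calM$,
which is derived in \cite[\S 3.5]{GND} from Anderson's analytic theory.

\section{Anderson $t$-modules and dual $t$-motives}\label{sec:review}

This section fixes the definitions, which agree with those of \cite{GND}.
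The only result about $t$-modules that we quote in the proof of the main
theorem is that the exponential exists and is entire \cite{And86}.

\subsection{Notation} ${}$\par

\begin{itemize}
\item $A=\Fq[\theta]$ and $K=\Fq(\theta)$.
\item $\CC$: the completion of an algebraic closure of $\Fq((1/\theta))$,
with $|\theta|=q$.
\item $\Kb$: the algebraic closure of $K$ in $\CC$, a dense subfield.
\item $\TT$: the ring of series $a=\sum a_kt^k\in\CC[[t]]$ with $|a_k|\to0$,
normed by $\|a\|=\max|a_k|$. Its fraction field is $\mathbb L$.
\item $\TT_z$: the same ring in the variable $z$.
\item $\TT_\theta$: the subring of $\TT$ where $|a_k|q^k\to0$, normed by
$\|a\|_\theta=\max|a_k|q^k$.
\item $a^{(n)}$, for $n\in\mathbb Z$: the series obtained by raising each
coefficient of $a$ to the power $q^n$.
\end{itemize}
Matrices are twisted entry by entry, and the norm of a matrix is the largest
norm of an entry. Since $|a_k|^{q^n}\le\|a\|^{q^n-1}|a_k|$ for $n\geq1$,
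positive twists preserve $\TT_\theta$, and
\begin{equation}\label{eq:twist}
\|a^{(n)}\|_\theta\le\|a\|^{q^n-1}\|a\|_\theta,\qquad a\in\TT_\theta,\ n\ge1.
\end{equation}

\subsection{Review of Anderson $t$-modules} ${}$\par

Let $\tau$ satisfy $\tau c=c^q\tau$. A $t$-module of dimension $d$ over $\Kb$
is an $\Fq$-algebra homomorphism $E:A\to\Mat_d(\Kb)[\tau]$ such that the
constant term $\partial$ of $E_\theta$ has $\theta$ as its only eigenvalue.
The constant term of $E_a$ is written $d[a]$, so that
$d[\theta^k]=\partial^k$.

The exponential $\Exp_E\in\Mat_d(\Kb)[[\tau]]$ is the unique series with
constant term $I_d$ such that $\Exp_E\partial=E_\theta\Exp_E$. It is entire.
Its formal inverse $\Log_E=\sum_{n\ge0}P_n\tau^n$ satisfies $P_0=I_d$ and
$\Log_EE_\theta=\partial\Log_E$.

The matrix $\partial/\theta$ is unipotent, so it has finite order. Hence
there is a constant $C$ with $|\partial^k|\le Cq^k$ for all $k\in\mathbb Z$.
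Substituting $\partial$ for $t$ therefore defines a ring homomorphism
$\TT_\theta\to\Mat_d(\CC)$, and
\begin{equation}\label{eq:eval}
|a(\partial)|\le C\|a\|_\theta,\qquad a\in\TT_\theta.
\end{equation}

\subsection{Stark units and split logarithms} ${}$\par

Replacing $\tau$ by $z\tau$, where $z$ commutes with $\tau$, turns $E_a$,
$\Exp_E$ and $\Log_E$ into operators $\wE_a$, $\Exp_{\wE}$ and $\Log_{\wE}$
on $\CC[[z]]^d$. For example, $\Log_{\wE}(\bx)=\sum_nP_n\bx^{(n)}z^n$, the sum
converging $z$-adically. These operators are additive and commute with $z$.
The last two are inverse to each other, and
\begin{equation}\label{eq:functional}
\Log_{\wE}\wE_\theta=\partial\Log_{\wE}.
\end{equation}
For $\bx\in\TT_z^d$ the series $\Exp_{\wE}(\bx)$ also converges in $\TT_z^d$,
because $\Exp_E$ is entire. Thus
\begin{equation}\label{eq:ev1}
\Exp_{\wE}(\bx)|_{z=1}=\Exp_E(\bx|_{z=1}),\qquad \bx\in\TT_z^d.
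\end{equation}

\begin{definition}\label{def:identities}
Let $\bz\in\CC^d$ and $\bZ=\Exp_E(\bz)$.

1) If $\bz=\bx|_{z=1}$ for some $\bx\in\TT_z^d$ with
$\Exp_{\wE}(\bx)\in\Kb[z]^d$, then $\bz$ is a \emph{Stark unit}. This is
recorded by the \emph{Stark logarithmic identity}
$\Log_E^{\mathrm{St}}(\bZ)=\bz$.

2) The \emph{split-logarithmic identity} $\Log_E^!(\bZ)=\bz$ means that
\[ \bz=\sum_id[a_i]\Log_E(\bu_i),\qquad \bZ=\sum_iE_{a_i}(\bu_i) \]
for finitely many $a_i\in A$ and points $\bu_i\in\CC^d$ at which $\Log_E$
converges.
\end{definition}

\subsection{Review of dual $t$-motives} ${}$\par

Let $\sigma$ commute with $t$ and satisfy $\sigma c=c^{1/q}\sigma$. We fix a
left $\Kb[t,\sigma]$-module $\calM'$ with a $\Kb[t]$-basis $m_1,\dots,m_r$
and a $\Kb[\sigma]$-basis $w_1,\dots,w_d$, such that a power of $t-\theta$
kills $\calM'/\sigma\calM'$. We use the first basis to write elements of
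$\calM'$ as \emph{rows}; this accounts for the absence of the transposes
found in \cite{GND}. Then
\[ \sigma m=m^{(-1)}\Phi' \]
for a matrix $\Phi'\in\Mat_r(\Kb[t])$ whose determinant is a nonzero constant
times a power of $t-\theta$. The same formula defines $\sigma$ on $\CC[t]^r$
and on $\TT^r$.

For $\bu=(u_1,\dots,u_d)^\top\in\CC^d$ put $\iota(\bu)=\sum_iu_iw_i$. Each
$m\in\CC[t]^r$ is in a unique way a finite sum
$m=\sum_j\sigma^j\iota(\bu_j)$, and one sets
\[ \delta_{1,z}(m)=\sum_j\bu_jz^j,\qquad \delta_0(m)=\bu_0,\qquad
\delta_1(m)=\sum_j\bu_j. \]
The $t$-module $E'$ associated with $\calM'$ is given by
$E'_\theta=\sum_kE'_{\theta,k}\tau^k$, where
$t\,\iota(\bu)=\sum_k\sigma^k\iota(E'_{\theta,k}\bu^{(k)})$. From now on
$\partial=E'_{\theta,0}$. As $t$ commutes with $\sigma$, these definitions
give
\begin{equation}\label{eq:delta}
\delta_{1,z}(\sigma m)=z\,\delta_{1,z}(m),\qquad
\delta_{1,z}(tm)=\wE'_\theta\,\delta_{1,z}(m).
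\end{equation}
In particular $\delta_0(tm)=\partial\,\delta_0(m)$. The usual extension of
$\delta_0$ to analytic vectors, by Taylor expansion at $t=\theta$, is thus
\begin{equation}\label{eq:delta0}
\delta_0\Big(\sum_ia_im_i\Big)=\sum_ia_i(\partial)\,\delta_0(m_i),
\qquad a_i\in\TT_\theta.
\end{equation}

To apply $\delta_0$ to a period matrix, one must know that its entries lie
in $\TT_\theta$. This is a standard fact (compare
\cite[Proposition 3.1.3]{ABP04}), and we include a proof.

\begin{lemma}\label{lem:radius}
If $X\in\Mat_s(\TT)$ satisfies $X=X^{(1)}B$ with $B\in\Mat_s(\TT_\theta)$,
then $X\in\Mat_s(\TT_\theta)$.
\end{lemma}

\begin{proof}
Write $X=\sum X_kt^k$ and $\xi_k=|X_k|q^k$. Comparing coefficients gives
\[ \xi_k\le\max_{i\le k}\ \|B\|_\theta\,|X_i|^{q-1}\xi_i. \]
We have $\|B\|_\theta|X_i|^{q-1}\le\frac12$ for all but finitely many $i$.
So the numbers $S_n=\max_{k\le n}\xi_k$ satisfy $S_n\le\max(C_0,S_n/2)$ for
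a constant $C_0$, that is, $S_n\le C_0$. Then
$|X_k|^qq^k\le C_0|X_k|^{q-1}\to0$. Hence $X^{(1)}$ has entries in
$\TT_\theta$, and so does $X=X^{(1)}B$.
\end{proof}

\section{The main result}

\subsection{Extensions and their points}\label{sec:ext} ${}$\par

Let $\bff\in\Kb[t]^r$, and let $\calM$ be the extension given by the matrix
$\Phi$ of \eqref{eq:blocks}. As in \cite[\S 3.1]{GND}, we are given
$\Psi\in\GL_{r+1}(\mathbb L)$ of the shape \eqref{eq:blocks} and a nonzero
$F\in\Fq[t]$ such that
\[ \Psi^{(-1)}=\Phi\Psi,\qquad \Upsilon=\Psi^{-1}\in\Mat_{r+1}(\TT),\qquad
F\Psi\in\Mat_{r+1}(\TT). \]
We have $\Upsilon=\Upsilon^{(1)}(\Phi^{(1)})^{-1}$ and
$F\Psi=\Phi^{(1)}(F\Psi)^{(1)}$. Moreover
$\Phi^{(1)}\in\GL_{r+1}(\TT_\theta)$, since $t-\theta^q$ is a unit of
$\TT_\theta$. Lemma \ref{lem:radius}, applied to $\Upsilon$ and to the
transpose of $F\Psi$, shows that both matrices have entries in $\TT_\theta$.
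We put
\[ \bv_\calM=\delta_1(\bff)\in\Kb^d,\qquad
\bv_{\calM,z}=\delta_{1,z}(\bff)\in\Kb[z]^d,\qquad
\bz=\delta_0(\bff-\Upsilon_{r+1})\in\CC^d. \]

\subsection{Statement of the main result} ${}$\par

The following is \cite[Theorem 3.5]{GND}. We have added to the statement the
explicit series and the explicit splitting which appear in the proof given
there.

\begin{theorem}\label{thm:main}
Suppose that $F\Psi_{r+1}^{(k)}\to0$ in $\TT^r$ as $k\to\infty$.
\begin{enumerate}
\item[(a)] The series $\bx=\Log_{\wE'}(\bv_{\calM,z})$ lies in $\TT_z^d$, and
$\bx|_{z=1}=\bz$. The point $\bz$ is a Stark unit for $E'$, and
$\Log^{\mathrm{St}}_{E'}(\bv_\calM)=\bz$.
\item[(b)] Suppose also that $\bff$ is a finite sum
$\sum_it^{n_i}\sigma^{\ell_i}\iota(\bu_i)$, where $n_i,\ell_i\ge0$ and
$\Log_{E'}$ converges at each $\bu_i\in\CC^d$. Then
\[ \bz=\sum_id[\theta^{n_i}]\Log_{E'}(\bu_i),\qquad
\bv_\calM=\sum_iE'_{\theta^{n_i}}(\bu_i). \]
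In particular $\Log^!_{E'}(\bv_\calM)=\bz$.
\end{enumerate}
When $\delta_0(\bff)=0$, the point $\bz$ is $\delta_0(-\Upsilon_{r+1})$.
\end{theorem}

The last sentence holds because $\delta_0$ is additive.

\subsection{Proof of the main theorem: Part (a)} ${}$\par

\noindent{\bf Step 1.} Define additive maps $\lambda_n:\CC[t]^r\to\CC^d$ by
\[ \Log_{\wE'}(\delta_{1,z}(m))=\sum_{n\ge0}\lambda_n(m)z^n. \]
Then $\lambda_0=\delta_0$, and for $a\in\CC[t]$ we have
\begin{equation}\label{eq:rules}
\lambda_{n+1}(\sigma m)=\lambda_n(m),\qquad
\lambda_n(am)=a^{(n)}(\partial)\,\lambda_n(m).
\end{equation}
Indeed, the first rule follows from \eqref{eq:delta}. It is enough to check
the second for $a=t$ and for $a=c\in\CC$. For $a=t$ it follows from
\eqref{eq:delta} and \eqref{eq:functional}. Multiplying
$m=\sum_j\sigma^j\iota(\bu_j)$ by $c$ multiplies $\bu_j$ by $c^{q^j}$, and so
it multiplies $\lambda_n(m)=\sum_{j\le n}P_{n-j}\bu_j^{(n-j)}$ by $c^{q^n}$.

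\medskip
\noindent{\bf Step 2.} The homomorphism $a\mapsto a^{(n)}(\partial)$ is
defined on the ring $R_n=\{a\in\TT:a^{(n)}\in\TT_\theta\}$, which contains
$\TT_\theta$. So $\lambda_n$ extends to $R_n^r$ by
\[ \lambda_n\Big(\sum_ia_im_i\Big)=\sum_ia_i^{(n)}(\partial)\,\lambda_n(m_i). \]
By \eqref{eq:delta0} we still have $\lambda_0=\delta_0$. The rules
\eqref{eq:rules} remain true for $a\in R_n$ and $m\in R_n^r$. This is clear
for the second. For the first, note that $a^{(-1)}\in R_{n+1}$ and
\[ \lambda_{n+1}(\sigma(am_i))=\lambda_{n+1}(a^{(-1)}\sigma m_i)
=a^{(n)}(\partial)\,\lambda_n(m_i)=\lambda_n(am_i). \]

\medskip
\noindent{\bf Step 3.} Let $\by_1,\dots,\by_r$ be the rows of $\Upsilon'$,
let $\by=\Upsilon_{r+1}$, and write $F\Psi_{r+1}=(\psi_1,\dots,\psi_r)$. All
of these have entries in $\TT_\theta$. The equations
$\Upsilon^{(-1)}\Phi=\Upsilon$ and $\Psi\Upsilon=I_{r+1}$ give
\[ \bff=\by-\sigma\by,\qquad \sigma\by_i=\by_i,\qquad
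F\by=-\sum_i\psi_i\by_i. \]
We apply \eqref{eq:rules} to these three relations. The first gives
$\lambda_n(\bff)=\lambda_n(\by)-\lambda_{n-1}(\by)$ for $n\ge1$, whence
\begin{equation}\label{eq:partial}
\sum_{n=0}^N\lambda_n(\bff)=\bz+\lambda_N(\by).
\end{equation}
The second gives $\lambda_N(\by_i)=\delta_0(\by_i)$ for all $N$. The third
then gives
\[ F(\partial)\,\lambda_N(\by)=-\sum_i\psi_i^{(N)}(\partial)\,\delta_0(\by_i). \]
The hypothesis says that $\|\psi_i\|<1$, so the right-hand side tends to $0$
by \eqref{eq:twist} and \eqref{eq:eval}. The matrix $F(\partial)$ is
invertible, its only eigenvalue being $F(\theta)$. Hence
$\lambda_N(\by)\to0$.

By \eqref{eq:partial}, the series $\bx=\sum_n\lambda_n(\bff)z^n$ lies in
$\TT_z^d$ and takes the value $\bz$ at $z=1$. Finally
$\Exp_{\wE'}(\bx)=\bv_{\calM,z}\in\Kb[z]^d$, and \eqref{eq:ev1} gives
$\Exp_{E'}(\bz)=\bv_\calM$. This proves Part (a). \qed

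\subsection{Proof of the main theorem: Part (b)} ${}$\par

Here we argue as in \cite[\S 3.4]{GND}. By \eqref{eq:delta} and
\eqref{eq:functional},
\[ \bv_{\calM,z}=\sum_iz^{\ell_i}\wE'_{\theta^{n_i}}(\bu_i),\qquad
\bx=\sum_iz^{\ell_i}\partial^{n_i}\Log_{\wE'}(\bu_i). \]
Since $\Log_{E'}$ converges at $\bu_i$, the series $\Log_{\wE'}(\bu_i)$ lies
in $\TT_z^d$ and takes the value $\Log_{E'}(\bu_i)$ at $z=1$. Setting $z=1$
and using Part (a) gives both formulas. \qed

\subsection{Removing the convergence hypotheses} ${}$\par

\begin{corollary}\label{cor:all}
In the setting of \S\ref{sec:ext}, and with no further hypothesis, we have
\[ \Exp_{E'}(\bz)=\bv_\calM,\qquad \Log^{\mathrm{St}}_{E'}(\bv_\calM)=\bz,
\qquad \Log^!_{E'}(\bv_\calM)=\bz. \]
\end{corollary}

\begin{proof}
Put $\by=\Upsilon_{r+1}$, so that $\Psi_{r+1}=-\by\Psi'$. As $\Kb[t]$ is
dense in $\TT$, there is $\bg\in\Kb[t]^r$ with $\|(\bg-\by)F\Psi'\|<1$. Let
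$G=\left(\begin{smallmatrix}I_r&0\\ \bg&1\end{smallmatrix}\right)$, and
replace $(\Phi,\Psi)$ by $(G^{(-1)}\Phi G^{-1},G\Psi)$. The conditions of
\S\ref{sec:ext} are preserved, while $\bff$, $\by$ and $\Psi_{r+1}$ become
\[ \bff+\sigma\bg-\bg,\qquad \by-\bg,\qquad (\bg-\by)\Psi'. \]
The points $\bv_\calM$ and $\bz$ do not change, because
$\delta_1(\sigma\bg-\bg)=0$ and $\delta_0(\sigma\bg)=0$. Theorem
\ref{thm:main}(a) now applies and gives the first two identities.

By the inverse function theorem, $\Log_{E'}$ converges and inverts
$\Exp_{E'}$ near $0$. Since $\partial^{-N}\bz\to0$, for large $N$ the point
$\bu=\Exp_{E'}(\partial^{-N}\bz)$ satisfies $\bz=d[\theta^N]\Log_{E'}(\bu)$.
Also $E'_{\theta^N}(\bu)=\Exp_{E'}(\bz)=\bv_\calM$. This is the third
identity.
\end{proof}

\begin{remark}
1) In \cite{GND} the hypothesis of Part (b) is phrased for the class of
$\bff$ modulo $\sigma-1$, and it is used for $\bff$ itself. By Corollary
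\ref{cor:all}, the identity $\Log^!_{E'}(\bv_\calM)=\bz$ holds under either
reading.

2) The explicit assertions of Theorem \ref{thm:main} do need a hypothesis on
$\Psi_{r+1}$. Take $\Phi'=t-\theta$, $w_1=m_1$, $\bff=0$, $\Psi_{r+1}=1$ and
$\Psi'=\Omega$, where $\Omega\in\TT^\times$ is the usual solution of
$\Omega^{(-1)}=(t-\theta)\Omega$. Then $\bx=0$, whereas
$\bz=1/\Omega(\theta)$ is a nonzero period of the Carlitz module.
\end{remark}

\section{Relations with earlier work}\label{sec:relations}

\subsection{Relation with the work of Green--Ngo Dac} ${}$\par

The proof in \cite[\S 3.3]{GND} has three stages. It first quotes from
\cite[Proposition 2.2]{ANDTR20} a formula which in our notation reads
\[ P_n\bu^{(n)}=\delta_0\big(\iota(\bu)^{(n)}
(\Phi'^{(n)})^{-1}\cdots(\Phi'^{(1)})^{-1}\big). \]
It then carries this formula from constant vectors to the polynomial
$\bv_{\calM,z}$, by changing bases and re-indexing. Lastly it cancels the
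matrix products against twists of $\Upsilon'$, which leaves a telescoping
sum.

The quoted formula is the solution of the recursion
$\lambda_{n+1}\circ\sigma=\lambda_n$. We have no need to solve it, because
on the rows of $\Upsilon'$ the recursion says that the sequence is constant.
The formula, its transfer to $\bv_{\calM,z}$ and the matrix products all
drop out.

Lemma \ref{lem:radius} and the inequality \eqref{eq:twist} are not an extra
cost of this approach. The map $\delta_0$ is not continuous for the norm of
$\TT$. Facts of this kind are therefore needed in \cite{GND} too, both to
define $\delta_0(\Upsilon_{r+1})$ and to pass to the limit, and they are
left implicit there.

Other formulas for the logarithm have since been obtained by Green
\cite{Gre24}, from a pairing of motives, and by Gezmi\c{s} and Green
\cite{GG26}, from Anderson generating functions. They are not used here.

\subsection{Relation with Anderson's analytic theory} ${}$\par

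The first identity of Corollary \ref{cor:all} is a case of Anderson's
exponentiation theorem, which is proved with division towers in \cite{HJ20}
and \cite[\S\S 3.3--3.4]{NP21}. A recent description of the exponential in
terms of extensions, for general coefficient rings, is given by Gazda
\cite{Gaz26}. Anderson's theorem determines $\Exp_{E'}(\bz)$, and hence
$\bz$ up to a period. It does not assert that $\Log_{\wE'}(\bv_{\calM,z})$
converges at $z=1$, or say which logarithm of $\bv_\calM$ its value is.

The two devices in the proof of Corollary \ref{cor:all} are well known.
Polynomial approximation of a solution of a difference equation is part of
Anderson's method. Division by $\theta^N$, to reach the domain of the
logarithm, is used for the Carlitz module by Papanikolas \cite{Pap08}.

\end{document}
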